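\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}
\title{Counting Permutations That Split into\\ Monotone Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\begin{document}
\maketitle

\begin{abstract}
For all fixed $r$ and $s$ we give an asymptotic formula, with its
constant, for the number of permutations of $[n]$ that are unions of
$r$ increasing and $s$ decreasing subsequences. It contains Regev's
formula ($s=0$) and the asymptotic form of Atkinson's ($r=s=1$).
\end{abstract}

\section{Introduction}
A permutation is called \textit{$(r,s)$-coverable} if its entries can
be partitioned into $r$ increasing and $s$ decreasing subsequences,
some of which may be empty. It is \textit{$k$-coverable} if it is
$(r,s)$-coverable for some $r,s$ with $r+s=k$. Thus
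\[(25314)\]
is $(1,1)$-coverable in two ways, as 234, 51 and as 24, 531, while
$(2143)$ is $(2,0)$-coverable but not $(1,1)$-coverable. We write
$C(n;r,s)$ for the number of $(r,s)$-coverable permutations of $[n]$,
and $k$ will always stand for $r+s$.

How large is $C(n;r,s)$? Regev \cite{re} found its asymptotic
behavior in 1981 when all of the subsequences go in the same
direction, and Atkinson \cite{at} found $C(n;1,1)$ exactly in 1998.
In the remaining cases the exponential growth rate is known to be
$k^2$ \cite{al,apv}, but we know of no asymptotic formula in the
literature, even for $C(n;2,1)$. Earlier work is reviewed in section
\ref{sec:surv}.

Regev's method depends on the fact that $(r,0)$-coverability can be
read from the Robinson--Schensted shape. This fails when both
directions are present: $(2413)$ and $(2143)$ have the same shape, and
only the first is $(1,1)$-coverable. We will instead count
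permutations together with a division into an increasing part and a
decreasing part, and then find the limiting distribution of the number
of times that a permutation has been counted. The result is that for
fixed $r,s$ and $n\to\infty$,
\begin{equation}\label{eq:main}
C(n;r,s)\sim K(r,s)\,\frac{k^{2n}}{n^{(r^2+s^2-1)/2}},
\end{equation}
where
\begin{equation}\label{eq:K}
K(r,s)=\frac{k^{(r^2+s^2)/2}}{(2\pi)^{(k-1)/2}\,2^{(k^2-1)/2}}
\prod_{i=1}^{r-1}i!\ \prod_{j=1}^{s-1}j!\,.
\end{equation}
The first few cases with $r\ge s\ge 1$ are as follows.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccc}
(r,s)&(1,1)&(2,1)&(2,2)&(3,1)\\ \hline
C(n;r,s)\sim&\dfrac{4^n}{2\sqrt{\pi n}}&
\dfrac{9\sqrt3}{32\pi}\,\dfrac{9^n}{n^2}&
\dfrac{1}{2\pi^{3/2}}\,\dfrac{16^n}{n^{7/2}}&
\dfrac{4}{\pi^{3/2}}\,\dfrac{16^n}{n^{9/2}}
\end{array}
\]
Along with (\ref{eq:main}) we will obtain
\begin{itemize}
\item a binomial limit law for the number of cells by which the shape
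of an $(r,s)$-coverable permutation sticks out of the $(r,s)$ hook,
\item the asymptotic number of $k$-coverable permutations, and
\item the transcendence of the generating functions for every $k\ge3$.
\end{itemize}

\section{Outline of this paper}
Section \ref{sec:split} counts permutations with multiplicity, once
for each way of dividing them into a union of $r$ increasing
subsequences and a union of $s$ decreasing ones. That count, $M(n)$,
follows quickly from Regev's formula.

The multiplicity is studied in section \ref{sec:mult}, which is the
main part of the paper. Typically the $r$ increasing subsequences lie
along the diagonal, the $s$ decreasing ones lie along the
antidiagonal, and they meet in $rs$ crossings that are far from each
other. We show that the multiplicity is then a product of one factor
for each crossing, and that these factors are asymptotically
independent, with an explicit distribution.

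It turns out that each crossing costs a factor of 2, so that
$C(n;r,s)\sim 2^{-rs}M(n)$. This and the other consequences are
deduced in section \ref{sec:form}.

\section{Counting the splittings}\label{sec:split}
In this section and the next, $r,s\ge1$ are fixed and $n$ is large.
Implied constants depend only on $r$ and $s$.

We identify a permutation $\sigma$ with the set of points
$(x,\sigma(x))$. A \textit{splitting} of $\sigma$ is an ordered pair
$(A,B)$ of complementary sets of its points, in which $A$ is a union
of $r$ increasing sets and $B$ is a union of $s$ decreasing sets. Let
$z(\sigma)$ be the number of splittings of $\sigma$, and let
$M(n)=\sum_\sigma z(\sigma)$, summed over the permutations of $[n]$.
By choosing the positions and the values of $A$, and then the patterns
of $A$ and $B$, we get
\begin{equation}\label{eq:M}
M(n)=\sum_{m=0}^n\binom nm^2C(m;r,0)\,C(n-m;s,0).
\end{equation}

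\begin{theorem}\label{thm:M}
As $n\to\infty$,
\[M(n)\sim 2^{rs}K(r,s)\,k^{2n}\,n^{-(r^2+s^2-1)/2}.\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:M}}
Regev's theorem \cite{re} states that for fixed $r\ge 1$,
\begin{equation}\label{eq:regev}
C(m;r,0)\sim K(r,0)\,r^{2m}m^{-(r^2-1)/2}\qquad(m\to\infty),
\end{equation}
with $K$ as in (\ref{eq:K}). Put $p=r/k$, $q=s/k$ and
$b(m)=\binom nm p^mq^{n-m}$. Since $C(m;r,0)\le r^{2m}$, the $m$th
term of (\ref{eq:M}) is at most $k^{2n}b(m)^2$. So the terms with
$|m-pn|>n^{2/3}$ contribute $O(k^{2n}e^{-n^{1/3}})$. To the others we
apply (\ref{eq:regev}). The de Moivre--Laplace local limit theorem
gives $\sum_m b(m)^2\sim(4\pi npq)^{-1/2}$, and therefore
\[M(n)\sim\frac{K(r,0)K(s,0)\,k^{2n}}
{(pn)^{(r^2-1)/2}(qn)^{(s^2-1)/2}\sqrt{4\pi npq}}.\]
This simplifies to the stated expression, because $k^2=r^2+s^2+2rs$.
$\Box$

\section{The multiplicity $z(\sigma)$}\label{sec:mult}
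Let $\lambda$ be the Robinson--Schensted shape of $\sigma$, and let
$d(\sigma)$ be the number of cells of $\lambda$ that lie neither in
its first $r$ rows nor in its first $s$ columns. Define a probability
distribution on the positive integers by
\begin{equation}\label{eq:law}
\mu(1)=\frac14,\qquad \mu(2)=\frac18,\qquad
\mu(t)=\frac{9t}{4^t}\quad(t\ge3).
\end{equation}

\begin{theorem}\label{thm:z}
Choose a triple $(\sigma,A,B)$ uniformly from the $M(n)$ permutations
of $[n]$ equipped with a splitting. Then the pair
$(z(\sigma),d(\sigma))$ converges in distribution to
\[\Big(\prod_{i,j}Z_{ij},\ \ \#\{(i,j):Z_{ij}=1\}\Big),\]
where the $Z_{ij}$ $(1\le i\le r,\ 1\le j\le s)$ are independent, each
with distribution $\mu$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:z}}
The proof occupies the rest of this section. We first encode the
triples by pairs of words, and show that monotone subsequences going
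in the same direction are usually far apart near the center of the
picture. Next we analyze one crossing by itself, and reduce $z$ and
$d$ to the individual crossings. Last, we find the joint distribution
of the crossings by shuffling the letters near each of them.

Two points form a \textit{rising} pair if one is northeast of the
other, and a \textit{falling} pair if one is northwest of the other.
Distances are measured in the maximum norm. We will often use the fact
that an increasing set and a decreasing set have at most one point in
common.

\subsection{Encoding by two words}
Given $(\sigma,A,B)$, give a point of $A$ the color $a_i$ if the
longest decreasing subsequence of $A$ that ends there has length $i$.
Give a point of $B$ the color $b_j$ if the longest increasing
subsequence of $B$ that ends there has length $j$. The color classes
$A_1,\dots,A_r$ are increasing, the classes $B_1,\dots,B_s$ are
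decreasing, and
\begin{equation}\label{eq:canon}
\begin{array}{l}
\mbox{each point of $A_{i+1}$ has a point of $A_i$ to its northwest,}\\
\mbox{each point of $B_{j+1}$ has a point of $B_j$ to its southwest.}
\end{array}
\end{equation}
These properties characterize the coloring. Indeed, by
(\ref{eq:canon}) a point of $A_i$ is the end of a decreasing sequence
with colors $a_1,\dots,a_i$. Hence no point to its southeast has one
of these colors. So the index of the color increases strictly along
every decreasing subsequence of $A$, and the longest one that ends at
a point of $A_i$ has length exactly $i$. The argument for $B$ is the
same. In general, turning the picture upside down interchanges the
roles of $A$ and $B$, and we will use this symmetry freely.

Let $u$ be the word obtained by reading the colors from left to right,
and $v$ the word obtained by reading them from bottom to top. The two
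words determine the colored permutation. The $t$th letter $a_i$ of $u$
belongs to the same point as the $t$th $a_i$ of $v$, and the $t$th
$b_j$ of $u$ belongs to the same point as the $t$th $b_j$ from the end
of $v$. Thus our triples correspond bijectively to the set $\Omega$ of
pairs $(u,v)$ of words of length $n$ in these $k$ letters, in which
$v$ is a rearrangement of $u$ and (\ref{eq:canon}) holds.
Probabilities will refer to the uniform distribution on $\Omega$.

\subsection{Regular pairs}
Call $(u,v)$ \textit{regular} if, for every $\ell$ and every interval
of $\ell$ consecutive positions of $u$ or of $v$, the number of
occurrences of each letter in the interval differs from $\ell/k$ by at
most $\sqrt\ell\,\log n$. In particular,
\begin{equation}\label{eq:dense}
\mbox{an interval of length $\ell\ge n^{0.05}$ contains each letter
at least $\ell/(2k)$ times.}
\end{equation}
By Hoeffding's inequality, at most $4kn^2e^{-2\log^2n}k^{2n}$ pairs of
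words are irregular. Theorem \ref{thm:M} shows that this is $o(M(n))$,
so a member of $\Omega$ is regular with probability $1-o(1)$.

Let $u(c,t)$ and $v(c,t)$ be the numbers of letters $c$ among the
first $t$ letters of $u$ and of $v$. Put $h=\lfloor n/2\rfloor$,
$\Delta=\sqrt n\log n$, and
\[\alpha_i=k\big(u(a_i,h)-v(a_i,h)\big),\qquad
\beta_j=2h+k\big(|B_j|-u(b_j,h)-v(b_j,h)\big).\]
For a regular pair, $\alpha_i=O(\Delta)$ and $\beta_j=n+O(\Delta)$.

\begin{lemma}\label{lem:lines}
Let $(u,v)$ be regular.
\begin{enumerate}
\item If $u(a_i,x)=v(a_i,y)$, and in particular if $(x,y)\in A_i$,
then $y-x=O(\Delta)$. If moreover $|x-h|\le n^{0.55}$, then
$y-x=\alpha_i+O(n^{0.3})$.
\item If $u(b_j,x)+v(b_j,y)$ is $|B_j|$ or $|B_j|+1$, and in
particular if $(x,y)\in B_j$, then $x+y=n+O(\Delta)$. If moreover
$|x-h|\le n^{0.55}$, then $x+y=\beta_j+O(n^{0.3})$.
\end{enumerate}
\end{lemma}
\pf The first assertion of each part comes from regularity applied to
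initial intervals. It shows that $|x-h|\le n^{0.55}$ implies
$|y-h|\le 2n^{0.55}$. In that case, for every letter $c$,
\[u(c,x)=u(c,h)+\frac{x-h}k+O(n^{0.3}),\qquad
v(c,y)=v(c,h)+\frac{y-h}k+O(n^{0.3}),\]
and substitution gives the second assertions. $\Box$

\subsection{Can two parallel classes come close?}
Near the center, then, the color classes follow $r$ lines of slope 1
and $s$ lines of slope $-1$. Call a member of $\Omega$ \textit{good}
if it is regular and
\[\alpha_i-\alpha_{i+1}\ge n^{0.4}\quad(1\le i<r),\qquad
\beta_{j+1}-\beta_j\ge n^{0.4}\quad(1\le j<s).\]

\begin{lemma}\label{lem:good}
A member of $\Omega$ is good with probability $1-o(1)$.
\end{lemma}
\pf Fix $i<r$. Since $A_i$ is increasing, (\ref{eq:canon}) says that
for each point of $A_{i+1}$, the nearest point of $A_i$ on its left
exists and lies above it. In a regular pair, apply this to a point
whose abscissa is within $n^{0.3}$ of $h$. By (\ref{eq:dense}) and
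Lemma \ref{lem:lines} we get $\alpha_i-\alpha_{i+1}\ge-O(n^{0.3})$.
We will show that
\begin{equation}\label{eq:close}
\Pr\big((u,v)\mbox{ is regular and }
|\alpha_i-\alpha_{i+1}|\le2n^{0.4}\big)=O(n^{-0.1}\log n).
\end{equation}
This is enough, because turning the picture upside down changes $B_j$
into an increasing class whose $\alpha$ is $2h-\beta_j+O(1)$.

Let $v'$ be the subword of $v$ formed by the letters $a_1,\dots,a_i$,
let $m$ be its length, and let $v''$ be the subword formed by all the
other letters. Condition on $u$, $v'$ and $v''$. We may suppose that
some regular pair has these data. The word $v$ is now determined by
the path $H$, where $H(t)$ is the number of letters of $v'$ among the
first $t$ letters of $v$. Such a path has $H(0)=0$, $H(n)=m$, and
steps 0 or 1. Call it \textit{admissible} if the resulting pair is in
$\Omega$.

The only part of (\ref{eq:canon}) that depends on $H$ is the one that
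relates $A_i$ to $A_{i+1}$. It requires each letter $a_{i+1}$ of $v''$
to precede, in $v$, a certain letter of $v'$ that is determined by our
data. Now the $q$th letter of $v''$ precedes the $p$th letter of $v'$
if and only if $H(p+q-1)<p$. Hence a path that lies weakly below an
admissible path is admissible.

Let $f(l)$ be the number of admissible paths with $H(h)=l$, and let
\[f_0(l)=\binom hl\binom{n-h}{m-l}\]
be the number of all paths with $H(h)=l$. We claim that
\begin{equation}\label{eq:switch}
f(l)f_0(l')\le f(l')f_0(l)\qquad(l'<l).
\end{equation}
Take an admissible path $H$ with $H(h)=l$ and any path $H'$ with
$H'(h)=l'$. Their difference changes by at most 1 at each step and
vanishes at both ends. Exchange the portions of the two paths between
their last meeting before $h$ and their first meeting after $h$. The
first path is lowered, so it remains admissible, and its value at $h$
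is now $l'$. The second has the value $l$. Repeating the exchange
restores the original paths, which proves (\ref{eq:switch}).

For a regular pair we have $m=in/k+O(\Delta)$ and
$H(h)=ih/k+O(\Delta)$. For $l$ in this range,
\[\frac{f_0(l-1)}{f_0(l)}=\frac{l\,(n-h-m+l)}{(h-l+1)(m-l+1)}
=1+O\Big(\frac{\log n}{\sqrt n}\Big).\]
By (\ref{eq:switch}), $f(l)=O(f(l'))$ whenever
$0\le l-l'\le\sqrt n/\log n$. So each value $l$ in this range has
conditional probability $O(\log n/\sqrt n)$.

Finally, $\alpha_i-\alpha_{i+1}$ is a constant plus
$k\,v(a_{i+1},h)-k\,v(a_i,h)$, and it is a function of $l=H(h)$.
Suppose $l$ increases by $\ell\ge n^{0.4}$. Then $v(a_{i+1},h)$ does
not increase. But $v(a_i,h)$ increases by at least $\ell/(2k)$,
because $v'$ comes from a regular pair and (\ref{eq:dense}) applies.
So $\alpha_i-\alpha_{i+1}$ drops by at least $\ell/2$. Thus only
$O(n^{0.4})$ values of $l$ give
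$|\alpha_i-\alpha_{i+1}|\le2n^{0.4}$, and (\ref{eq:close}) follows.
$\Box$

\subsection{A single crossing}\label{sec:single}
In this subsection there are only two classes, an increasing set $I$
with color $a$ and a decreasing set $D$ with color $b$. We again call
the two words $u$ and $v$, and we let $z$ be the number of ordered
partitions of $I\cup D$ into an increasing set and a decreasing set. A
point is \textit{movable} if transferring it to the other class gives
another such partition. Let $\xi$ and $\eta$ be the numbers of movable
points of $I$ and of $D$.

Draw a lattice path $U$ from $(0,0)$ to $(|I|,|D|)$ by reading $u$,
with a step to the right for $a$ and a step up for $b$. Draw a path
$V$ from $(0,|D|)$ to $(|I|,0)$ by reading $v$, with a step to the
right for $a$ and a step down for $b$.

The $t$th point of $I$ corresponds to the $t$th horizontal step of
each path. The height of this step in $U$ is the number of points of
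$D$ to the left of the point, and its height in $V$ is the number of
points of $D$ above the point. Both sets of points are initial
segments of $D$. So the point is movable exactly when the two steps
coincide. In the same way, the movable points of $D$ correspond to the
common vertical steps.

The paths join opposite pairs of corners of a rectangle, so they have
a common vertex. Since $U$ is weakly rising and $V$ is weakly falling,
any two common vertices share a coordinate, and the segment between
them lies on both paths. Hence $U\cap V$ is a single horizontal or
vertical segment, possibly a point. In particular $\xi\eta=0$.

\begin{lemma}\label{lem:two}
If $\xi+\eta\ne1$ then $z=1+\xi+\eta$. If $\xi+\eta=1$ then $z-1$ is
the number of points that are movable after the one movable point has
been transferred. In particular, $z=1$ if and only if $\xi=\eta=0$.
\end{lemma}
\pf Any other partition is obtained by transferring one point, or by
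exchanging a point $p\in I$ with a point $q\in D$. In an exchange, $p$
is movable if the pair $p,q$ is falling, and $q$ is movable if it is
rising. This settles the case $\xi=\eta=0$.

By symmetry we may now suppose that $\xi\ge1$ and $\eta=0$. An
exchange then consists of transferring a movable $p\in I$, and
afterwards some $q\in D$ that has become movable. If $\xi\ge2$ there
is no such $q$, since a second movable point of $I$ forms a falling
pair with every point of $D$. If $\xi=1$ then $z$ is 2 plus the number
of such $q$. These $q$, together with $p$, are all of the points that
are movable after $p$ has been transferred. $\Box$

\medskip
Call the first vertex of $U$ that lies on $V$ the \textit{anchor}. It
cuts each of the two words, and we number their letters from the cuts:
\[u=\cdots u_{-2}u_{-1}\,|\,u_1u_2\cdots,\qquad
v=\cdots v_{-2}v_{-1}\,|\,v_1v_2\cdots.\]
In our application there will be many letters on both sides of both
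cuts. A common vertex is the anchor exactly when the step by which $U$
enters it is not on $V$, that is, when the letters around it satisfy
\begin{equation}\label{eq:F}
(u_{-1},v_{-1})\ne(a,a)\qquad\mbox{and}\qquad(u_{-1},v_1)\ne(b,b).
\end{equation}
Also, $\xi$ is the length of the initial run of $(a,a)$'s in the
sequence $(u_t,v_t)_{t\ge1}$, and $\eta$ is the length of the initial
run of $(b,b)$'s in $(u_t,v_{-t})_{t\ge1}$.

If $\xi=1$, transferring the movable point changes $u_1$ and $v_1$ to
$b$ and changes nothing else. The new common segment is vertical, and
Lemma \ref{lem:two} gives
\begin{equation}\label{eq:gg}
z=2+g+g',
\end{equation}
where $g$ and $g'$ are the lengths of the initial runs of $(b,b)$'s in
$(u_{-t},v_{t+1})_{t\ge1}$ and in $(u_{t+1},v_{-t})_{t\ge1}$. The case
$\eta=1$ is obtained by interchanging $a$ with $b$ and $v_t$ with
$v_{-t}$, an operation that preserves (\ref{eq:F}). Thus whether $z=t$
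is decided by the letters whose subscripts are at most $t+1$ in
absolute value. The same rules define $z$ for two doubly infinite
words that satisfy (\ref{eq:F}).

\begin{lemma}\label{lem:iid}
Let the letters $u_{\pm t},v_{\pm t}$ $(t\ge1)$ be chosen
independently and uniformly from $\{a,b\}$. Conditionally on
(\ref{eq:F}), the number $z$ has the distribution $\mu$.
\end{lemma}
\pf Condition (\ref{eq:F}) excludes two disjoint events of probability
$1/4$, so it has probability $1/2$. For $c\ge1$, the event that
(\ref{eq:F}) holds and $\xi=c$ asks that $(u_t,v_t)$ be $(a,a)$ for
$1\le t\le c$, but not for $t=-1$ or $t=c+1$. Hence, conditionally,
\[\Pr(\xi=c)=\Pr(\eta=c)=2\cdot\Big(\frac34\Big)^2 4^{-c}
=\frac98\,4^{-c}.\]
It follows that $\Pr(z=1)=1-2\cdot\frac98\cdot\frac13=\frac14$.

Now let $c\ge2$. If $u_1=v_1=a$ and $g+g'=c-1$, then $g$ or $g'$ is
positive, and so both (\ref{eq:F}) and $\xi=1$ hold automatically.
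Before conditioning, $g$, $g'$ and $(u_1,v_1)$ are independent, and
there are $c$ choices for $(g,g')$. So, by (\ref{eq:gg}), the
conditional probability that $\xi=1$ and $z=c+1$ is
\[2\cdot\frac14\cdot c\Big(\frac34\Big)^24^{-(c-1)}
=\frac98\,c\,4^{-c}.\]
The same holds with $\eta=1$. Adding the four cases $\xi=c$, $\eta=c$,
$\xi=1$, $\eta=1$, we find
\[\Pr(z=c+1)=\frac94(c+1)4^{-c}=\mu(c+1).\]
These numbers sum to $5/8$. Since $z$ is finite with probability 1,
there remains $1/8$ for $z=2$. $\Box$

\subsection{Where can two splittings differ?}
We return to $k$ colors. For any member of $\Omega$, let
$z_{ij},\xi_{ij},\eta_{ij}$ be the numbers $z,\xi,\eta$ of subsection
\ref{sec:single} for $I=A_i$ and $D=B_j$.

Fix a good pair. Let $P_{ij}$ be the intersection of the lines
$y-x=\alpha_i$ and $x+y=\beta_j$. It lies within $O(\Delta)$ of
$(h,h)$. Distinct $P_{ij}$ are at distance at least $n^{0.4}/2$, and
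if they share an index then they differ by that much in both
coordinates. Put $\delta=n^{0.35}$, and let $N_{ij}$ be the set of
points of $A_i\cup B_j$ within $\delta$ of $P_{ij}$. The sets $N_{ij}$
are disjoint. We need three facts about the picture.
\begin{itemize}
\item[(G1)] Let $\rho\ge\delta$. A point of $A_i$ at distance more
than $\rho$ from $P_{ij}$ forms a rising pair with every point within
$\rho/2$ of $P_{ij}$. The same holds for $B_j$, with falling pairs.
\item[(G2)] A point within $2\delta$ of $P_{ij}$ forms a rising pair
with every point within $2\delta$ of $P_{ij'}$ $(j'\ne j)$, and a
falling pair with every point within $2\delta$ of $P_{i'j}$
$(i'\ne i)$.
\item[(G3)] Each of $A_i$ and $B_j$ has more than $k^2$ points within
$\delta/2$ of $P_{ij}$.
\end{itemize}
For (G1), let $(x,y)\in A_i$ be at distance $R>\rho$ from $P_{ij}$. By
Lemma \ref{lem:lines}, the two coordinates of $(x,y)-P_{ij}$ differ by
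$O(n^{0.3})$ if $|x-h|\le n^{0.55}$, and by $O(\Delta)$ otherwise. In
the latter case $R\ge n^{0.55}/2$. So in both cases they differ by
$o(R)$. They therefore have the same sign and exceed $\rho/2$ in
absolute value. Fact (G2) comes from the spacing of the $P_{ij}$ along
lines of slope $\pm1$, and (G3) comes from (\ref{eq:dense}) and Lemma
\ref{lem:lines}.

\begin{lemma}\label{lem:S}
For a good pair, let $S$ be a set of points of $\sigma$ that omits at
most $k^2$ points of $A$. Then $S$ has a decreasing subsequence of
length $r$. If it has none of length $r+1$, then
\begin{enumerate}
\item $S\cap B_j\subseteq N_{1j}\cup\dots\cup N_{rj}$ for every $j$,
and
\item for every $i$ and $j$, the points of $S$ within $2\delta$ of
$P_{ij}$ form an increasing set.
\end{enumerate}
\end{lemma}
\pf Fix $j$. By (G3) we can choose, for each $i$, a point
$q_i\in S\cap A_i$ within $\delta/2$ of $P_{ij}$. By (G2) these $r$
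points form a decreasing set. By (G1), a point of $B_j$ that lies in
none of the $N_{ij}$ could be added to this set. By (G2), a falling
pair within $2\delta$ of $P_{ij}$ could take the place of $q_i$.
Either would give a decreasing set of size $r+1$. $\Box$

\begin{lemma}\label{lem:prod}
For a good pair, $z(\sigma)=\prod_{i,j}z_{ij}$.
\end{lemma}
\pf Let $(A',B')$ be any splitting of $\sigma$. Then
$|A\cap B'|\le rs$ and $|B\cap A'|\le rs$. So Lemma \ref{lem:S}
applies to $A'$, and its mirror image applies to $B'$. It follows that
$(A',B')$ agrees with $(A,B)$ outside the sets $N_{ij}$. Put
\[I_{ij}=(A_i\setminus N_{ij})\cup(A'\cap N_{ij}),\qquad
D_{ij}=(B_j\setminus N_{ij})\cup(B'\cap N_{ij}).\]
These sets partition $A_i\cup B_j$. A falling pair in $I_{ij}$ would
contain a point of $B_j\cap N_{ij}$, so by (G1) both of its points
would be within $2\delta$ of $P_{ij}$. They would then lie in no other
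$N_{i'j'}$, so both would belong to $A'$, contrary to Lemma
\ref{lem:S}. Hence $I_{ij}$ is increasing, and likewise $D_{ij}$ is
decreasing. The $rs$ partitions $(I_{ij},D_{ij})$ determine $(A',B')$.

Conversely, for each $i,j$ choose any partition of $A_i\cup B_j$ into
an increasing set $I_{ij}$ and a decreasing set $D_{ij}$. The set
$I_{ij}$ omits at most one point of $A_i$, so (G3) and (G1) give
$I_{ij}\cap B_j\subseteq N_{ij}$. Likewise
$D_{ij}\cap A_i\subseteq N_{ij}$. Now put
\[A_i'=\Big(A_i\setminus\bigcup_jN_{ij}\Big)\cup
\bigcup_j\,(I_{ij}\cap N_{ij}),\]
and define $B_j'$ symmetrically. Two points of $A_i'$ either lie in a
common $I_{ij}$, or lie in two different sets $N_{ij}$, $N_{ij'}$, in
which case (G2) applies. So $A_i'$ is increasing, and in the same way
$B_j'$ is decreasing. Their unions form a splitting, and it gives back
the chosen partitions. $\Box$

\begin{lemma}\label{lem:d}
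For a good pair, $d(\sigma)$ is the number of pairs $(i,j)$ with
$z_{ij}=1$.
\end{lemma}
\pf Greene's theorem \cite{gr} states that the number of cells in the
first $t$ rows (columns) of $\lambda$ is the largest size of a union
of $t$ increasing (decreasing) subsequences of $\sigma$. Let $L$ be
the number of cells in the first $r$ rows, and $L'$ the number in the
first $s$ columns. We claim that
\begin{equation}\label{eq:L}
L=|A|+\#\{(i,j):\eta_{ij}>0\}.
\end{equation}
Whenever $\eta_{ij}>0$, choose a point of $B_j$ that can be added to
$A_i$. It lies in $N_{ij}$, by (G1) and (G3). By (G2) all of these
points can be added at once, so $L$ is at least the right side of
(\ref{eq:L}).

On the other hand, let $S$ be a union of $r$ increasing sets with
$|S|=L\ge|A|$. It has at most $rs$ points of $B$, so it omits at most
$rs$ points of $A$. By Lemma \ref{lem:S}, the points of $S\cap B$ lie
in the sets $N_{ij}$, at most one in each. Suppose there is one in
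$N_{ij}$, and $\eta_{ij}=0$. Then it forms a falling pair with some
point of $A_i$. That point is within $2\delta$ of $P_{ij}$ by (G1),
and so it is missing from $S$ by Lemma \ref{lem:S}. Different pairs
$(i,j)$ give different missing points. This proves (\ref{eq:L}).

By symmetry $L'=|B|+\#\{(i,j):\xi_{ij}>0\}$. Since
$\xi_{ij}\eta_{ij}=0$, Lemma \ref{lem:two} gives
\[L+L'=n+\#\{(i,j):z_{ij}>1\}.\]
Next, $\lambda_r\ge s$. For otherwise some union of $r-1$ increasing
sets would have more than $|A|-s$ points. At most $(r-1)s$ of them are
in $B$, so it would omit fewer than $rs$ points of $A$. By Lemma
\ref{lem:S} it would then contain a decreasing subsequence of length
$r$, which is impossible. Thus $\lambda$ contains the $r\times s$
rectangle, and $d(\sigma)=n-L-L'+rs$. The lemma follows. $\Box$

\subsection{Shuffling near the crossings}
\begin{lemma}\label{lem:indep}
For any fixed positive integers $t_{ij}$,
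\[\Pr(z_{ij}=t_{ij}\mbox{ for all }i,j)\longrightarrow
\prod_{i,j}\mu(t_{ij}).\]
\end{lemma}
\pf Let $\omega=(u,v)$ be good, and put $w=\lfloor n^{0.1}\rfloor$.
For each $(i,j)$, consider the subwords of $u$ and $v$ in the letters
$a_i,b_j$, cut at their anchor. Let $x$ and $y$ be the positions, in
$u$ and in $v$, of the last letters before the cuts (zero if there is
none). Since the anchor lies on both paths,
\begin{equation}\label{eq:anchor}
u(a_i,x)=v(a_i,y),\qquad u(b_j,x)+v(b_j,y)=|B_j|.
\end{equation}
Lemma \ref{lem:lines} shows first that $x=h+O(\Delta)$, and then that
$(x,y)$ is within $O(n^{0.3})$ of $P_{ij}$.

The positions of the $w$ letters of a subword just before its cut, or
of the $w$ letters just after it, will be called an \textit{arm}.
There are four arms for each $(i,j)$, two in $u$ and two in $v$. By
regularity, each arm spans an interval of length $O(w)$ and contains
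$w/2+O(\sqrt w\log n)$ copies of each of its two letters. Arms of
different crossings that share a color are far apart, and arms of
crossings that share no color hold different letters. So the $4rs$
arms are disjoint.

A \textit{shuffle} of $\omega$ is a pair of words obtained by
rearranging the letters within each arm. We check two things.
\begin{enumerate}
\item (Is a shuffle still in $\Omega$?) The $t$th occurrence of a
letter in either word stays in the same arm, or does not move at all.
So each point of $\sigma$ moves by $O(w)$, and it moves only if one of
its coordinates is $h+O(\Delta)$. Take $q\in A_{i+1}$.

If the abscissa of $q$ is farther than $n^{0.54}$ from $h$, then by
(\ref{eq:dense}) and Lemma \ref{lem:lines} neither $q$ nor the nearest
point of $A_i$ on its left moves. Otherwise, choose a point of $A_i$
whose abscissa is less than that of $q$ by between $n^{0.3}$ and
$2n^{0.3}$. It is higher than $q$ by at least $n^{0.4}-O(n^{0.3})$, so
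it is still northwest of $q$ after the shuffle. The classes $B_j$ are
treated in the same way. Hence (\ref{eq:canon}) is preserved.

\item (Do the anchors stay in place?) No arm that uses $a_i$ or $b_j$
straddles the cuts of the crossing $(i,j)$. So the four counts in
(\ref{eq:anchor}) are unchanged, and the old anchor is still a common
vertex. The $w$ letters of each subword on either side of it occupy
the same positions as before. It is still the anchor if and only if
the shuffled letters satisfy (\ref{eq:F}).
\end{enumerate}

Let $[\omega]$ be the set of shuffles of $\omega$ that satisfy
(\ref{eq:F}) at all $rs$ crossings. Every member of $[\omega]$ has the
same anchors and arms as $\omega$, so the set $[\omega]$ can be
recovered from any one of its members. Hence, as $\omega$ ranges over
the good pairs, these sets are equal or disjoint. Their union contains
every good pair, so it has probability $1-o(1)$.

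In a uniformly chosen member of $[\omega]$, the arms hold independent
uniform arrangements of their letters, conditioned on (\ref{eq:F}) at
each crossing. Each arm has a proportion $1/2+o(1)$ of each of its two
letters. So before the conditioning, any fixed number of letters next
to the cuts converge in distribution to independent uniform letters,
uniformly in $\omega$. The conditioning event has probability
$2^{-rs}+o(1)$, and it imposes a separate condition on each crossing.
Since the events $z_{ij}=t_{ij}$ depend on a fixed number of letters,
Lemma \ref{lem:iid} gives the asserted limit within each set
$[\omega]$, uniformly in $\omega$. Averaging over these sets completes
the proof. $\Box$

\medskip
Theorem \ref{thm:z} now follows from Lemmas \ref{lem:good},
\ref{lem:prod}, \ref{lem:d} and \ref{lem:indep}. $\Box$

\section{The formula for $C(n;r,s)$}\label{sec:form}
\begin{theorem}\label{thm:main}
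The formula (\ref{eq:main}) holds for all fixed $r,s\ge0$ with
$r+s\ge1$. Moreover, if $\sigma$ is a uniformly chosen
$(r,s)$-coverable permutation of $[n]$, then
\[\Pr(d(\sigma)=l)\longrightarrow\binom{rs}{l}2^{-rs}
\qquad(0\le l\le rs).\]
\end{theorem}
\pf If $rs=0$ then $d(\sigma)=0$, and (\ref{eq:main}) is
(\ref{eq:regev}). So let $r,s\ge1$. An $(r,s)$-coverable permutation
$\sigma$ occurs in exactly $z(\sigma)$ of the triples of Theorem
\ref{thm:z}. Hence, for $0<\theta\le1$,
\[\sum_{\sigma\ \mathrm{coverable}}\theta^{d(\sigma)}
=M(n)\,\E\,\frac{\theta^{d(\sigma)}}{z(\sigma)},\]
the expectation being over a uniformly chosen triple. The quantity
under the expectation is bounded, so by Theorem \ref{thm:z} the
expectation tends to
\[\Big(\theta\mu(1)+\sum_{t\ge2}\frac{\mu(t)}t\Big)^{rs}
=\Big(\frac\theta4+\frac1{16}+\frac3{16}\Big)^{rs}
=\Big(\frac{1+\theta}4\Big)^{rs}.\]
At $\theta=1$ this says that $C(n;r,s)\sim2^{-rs}M(n)$, and Theorem
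\ref{thm:M} gives (\ref{eq:main}). Dividing by the value at
$\theta=1$, we see that the probability generating function of $d$
over the coverable permutations tends to $((1+\theta)/2)^{rs}$. $\Box$

\medskip
Now let $C_k(n)$ be the number of $k$-coverable permutations of $[n]$.
For almost all of them, the $k$ subsequences divide as evenly as
possible between the two directions.

\begin{theorem}\label{thm:k}
For fixed $k\ge2$,
\[C_k(n)\sim\epsilon_k\,K\big(\lceil k/2\rceil,\lfloor k/2\rfloor\big)\,
\frac{k^{2n}}{n^{(\lceil k^2/2\rceil-1)/2}},\]
where $\epsilon_k=1$ if $k$ is even and $\epsilon_k=2$ if $k$ is odd.
\end{theorem}
\pf By (\ref{eq:main}), only the pairs $(r,s)$ with $r+s=k$ that
minimize $r^2+s^2$ contribute to the leading term. For even $k$ there
is one such pair. For odd $k$ there are two, $(s+1,s)$ and $(s,s+1)$,
whose counts are equal, and we must show that their overlap is
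negligible.

Put $r=s+1$. Suppose that $\sigma$ has an $(r,s)$ splitting $(A,B)$
whose pair of words is good, and also an $(r-1,s+1)$ splitting
$(A',B')$. Then $A'$ omits at most $r(s+1)\le k^2$ points of $A$. By
Lemma \ref{lem:S} it has a decreasing subsequence of length $r$, which
is impossible. So the overlap is at most the number of pairs in
$\Omega$ that are not good. This is $o(M(n))$, hence $o(C(n;r,s))$.
$\Box$

\medskip
For instance, the number of permutations that are unions of three
monotone subsequences is asymptotic to
$\frac{9\sqrt3}{16\pi}\,9^n/n^2$.

\begin{theorem}\label{thm:alg}
If $k=r+s\ge3$, then neither $\sum_nC(n;r,s)x^n$ nor $\sum_nC_k(n)x^n$
is an algebraic function.
\end{theorem}
\pf We use the following criterion \cite{fl}. If an algebraic power
series with rational coefficients has $n$th coefficient asymptotic to
$\gamma R^nn^{\rho}$, with $\gamma,R>0$, then $\rho$ is not a negative
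integer, and $\gamma\,\Gamma(\rho+1)$ is an algebraic number. In our
formulas $\rho=-(r^2+s^2-1)/2$, with the balanced choice of $r,s$ in
the case of $C_k(n)$. For odd $k\ge3$ this is a negative integer. For
even $k$ it is half of an odd integer, and then by (\ref{eq:K}) the
number $\gamma\,\Gamma(\rho+1)$ is a nonzero algebraic multiple of
$\pi^{1-k/2}$. That is transcendental for $k\ge4$. $\Box$

\section{Survey of the literature}\label{sec:surv}
The case $s=0$ is classical. Regev \cite{re} obtained
(\ref{eq:regev}) by summing over Young diagrams and evaluating the
resulting integral with Selberg's formula, and Gessel \cite{ge} showed
that $C(n;r,0)$ is P-recursive. Hoffman, Rizzolo and Slivken
\cite{hrs} proved that the $r$ increasing subsequences of a random
$(r,0)$-coverable permutation converge, after scaling, to the
eigenvalues of a traceless Hermitian Brownian bridge. For $s=0$, the
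coloring and the pair of words in section \ref{sec:mult} are the ones
they use, and our regularity is a version of their moderate deviation
conditions. Lemma \ref{lem:good} is a weak counterpart of their
theorem. We proved it directly, by the exchange of path segments that
is familiar from the work of Gessel and Viennot \cite{gv}.

The $(1,1)$-coverable permutations are called \textit{skew-merged}.
Stankova \cite{st} showed that they are the permutations that avoid
2143 and 3412, and Atkinson \cite{at} proved that
\[C(n;1,1)=\binom{2n}n-\sum_{m=0}^{n-1}2^{n-m-1}\binom{2m}m.\]
This is asymptotic to $\frac12\binom{2n}n$. We did not use it, so it
is a check on our factor of 2 for each crossing. The points that can
belong to either subsequence play a part in Atkinson's proof, and they
are the central elements of Albert and Vatter \cite{av}. Lemma
\ref{lem:two} is a form of the known description of the partitions of
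a split graph, which goes back to Hammer and Simeone \cite{hs}.

For general $r$ and $s$, K\'ezdy, Snevily and Wang \cite{ksw} showed
that coverability is characterized by finitely many forbidden
patterns. W\"arn \cite{wa}, whose terminology we have followed, gave
lower bounds for the lengths of those patterns. On the enumerative
side, the coverable permutations form a \textit{merge} of two
permutation classes, and (\ref{eq:M}) is the standard upper bound for
a merge. Albert \cite{al} observed that when the two classes have
finite intersection, any two splittings differ in a bounded number of
points. That observation begins our proof of Lemma \ref{lem:prod}, and
by itself it determines $C(n;r,s)$ to within a factor $O(n^{2rs})$.
Albert, Pantone and Vatter \cite{apv} give an account of it and find
the growth rates of many other merges. They remark that very little is
known about the asymptotic behavior of a merge, even when that of both
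classes is known exactly.

Finally, Berele and Regev \cite{br1,br2} found the asymptotic number
of permutations whose shape lies in the $(r,s)$ hook, that is, of
those with $d(\sigma)=0$. In our notation it is $4^{-rs}M(n)$. These
permutations are all $(r,s)$-coverable. Indeed, by lowering $r$ and
$s$ together we may suppose that the shape contains the $r\times s$
rectangle. The two sets supplied by Greene's theorem then have total
size $n+rs$ and at most $rs$ common points, so they cover $\sigma$.
The order of magnitude in (\ref{eq:main}) can therefore be deduced
from their result, although the existence and value of the constant
cannot. Theorem \ref{thm:main} shows that the hook accounts for only a
fraction $2^{-rs}$ of the coverable permutations. Its case $l=0$
recovers the Berele--Regev constant by an independent route, which is
a second check on our calculation.

All of our results are for fixed $r$ and $s$. We do not know how fast
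they may grow with $n$ before (\ref{eq:main}) fails, nor whether
$C(n;r,s)$ is P-recursive when $r,s\ge1$ and $r+s\ge3$.

\end{document}
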